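# A Short Proof of Near-Optimality for Sleep-Wake Status Updates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study battery-powered sources that report to one access point over a shared channel, using carrier sensing and random sleep periods. Choosing the sleep rates to minimize the weighted peak age of information under energy constraints is a non-convex problem. Bedewy, Sun, Singh, and Shroff proposed closed-form rates and bounded their optimality gap in terms of the ratio $\epsilon$ of sensing time to mean transmission time. The gap is $O(\sqrt\epsilon)$ when energy is adequate and $O(\epsilon)$ when it is scarce. Their proof treats the two regimes separately and solves an auxiliary convex program in each. We give one elementary proof for both. A single scalar certifies feasibility and bounds the loss in age, and the lower bound comes from minimizing a function of one variable. Our bounds hold for every $\epsilon>0$. They recover the original leading constant in the energy-adequate regime and reduce it by more than a third in the energy-scarce regime.

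## I. Introduction

A monitoring system is useful only while the data at its receiver are recent. The *age of information* (AoI) measures this by the time since the newest delivered update was generated [4]. The *peak age* is its value just before a delivery [5]. For a sensor that must run on one battery for years, a small age is expensive, because the radio saves energy by sleeping and the age grows while it sleeps. Waking often has a second cost on a shared channel, since two sources that wake within one sensing time of each other collide.

Bedewy, Sun, Singh, and Shroff [1], [2] expressed this trade-off as an optimization over the sleep rates. Their main result, Theorems 1 and 3 of [1], says that an explicit choice of rates is near-optimal when sensing is fast. The two theorems cover complementary ranges of the total energy budget. This paper proves both, for the same rates and with no added assumption, by one short argument. The learning algorithm in [1, Section V] is a separate contribution, which we do not treat.

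### A. Related Works

The sleep-wake protocol and the formula for its energy use are due to Chen et al. [3], who proved near-optimality for a proportional-fair throughput objective. For peak age, the only earlier proof we know is that of [1], [2]. In each regime it has a feasibility lemma, an upper-bound lemma, a lower-bound lemma, and an asymptotic expansion of the gap. One lower bound comes from a two-layer nested optimization, whose inner layer is solved by the Karush-Kuhn-Tucker (KKT) conditions and whose outer layer requires a limit. The other comes from a different relaxation and a second KKT analysis. A third KKT analysis gives the comparison with synchronized schedulers [1, Section IV and Appendices C–G].

We keep three things from [1]: the plan of bracketing the optimum, the relaxation that ignores collisions, and the estimate $1-e^{-z}\le z$ in the energy constraint. Two other tools are also known. Maatouk, Assaad, and Ephremides [6] replaced back-off rates by normalized rates to convexify an age problem for collision-free carrier sensing, and we use the same change of variables. Our lower bound is an instance of Everett's principle that a minimizer of the Lagrangian certifies its own optimality [7]. Its clipped square-root form is the usual water-filling argument, which appears for periodic wake schedules in [8]. Everything we need from these tools is proved below.

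### B. Key Contributions

- We show that in both regimes the proposed rates scale the ideal channel shares down by a common factor $1+u$, and that this margin covers the energy spent on collisions. Feasibility and the upper bound then follow together (Lemma 5).
- We prove a single lower bound that serves both regimes and the synchronized scheduler (Lemma 6). No nested optimization or KKT system is needed.
- We obtain explicit gaps for all $\epsilon>0$ (Theorems 1 and 2), with an improved constant in the energy-scarce regime. We also obtain an approximation ratio that depends only on $\epsilon$ (Corollary 4).

## II. Model and Formulation

### A. Network Model and Sleep-wake Scheduling

We use the model of [1]. There are $M$ sources, and a transmission or collision lasts a random time $T$ with finite mean. Source $l$ sleeps for exponential periods of mean $\mathbb E[T]/r_l$, where $r_l>0$. On waking it senses the channel for a time $t_s>0$, sends a fresh update if it finds the channel idle, and sleeps again. Source $l$ has a weight $w_l>0$. Its battery allows it to transmit for at most a fraction $b_l>0$ of the time. We write $\mathbf r=(r_1,\dots,r_M)$ and
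$$
\epsilon=\frac{t_s}{\mathbb E[T]},\qquad R=\sum_{i=1}^M r_i,\qquad W=\sum_{i=1}^M w_i,\qquad B=\sum_{i=1}^M b_i .
$$

### B. Peak Age and Energy Constraint

In units of $\mathbb E[T]$, the total weighted average peak age is [1]
$$
\bar\Delta(\mathbf r)=W+\sum_{l=1}^M w_l\,\frac{1+R}{r_l}\,e^{\epsilon(R-r_l)} . \tag{1}
$$
The fraction of time that source $l$ spends transmitting, collisions included, is [1], [3]
$$
\sigma_l(\mathbf r)=\frac{(1-e^{-\epsilon r_l})R+r_le^{-\epsilon r_l}}{1+R}
=\frac{r_l+(1-e^{-\epsilon r_l})(R-r_l)}{1+R}. \tag{2}
$$
We call a positive vector $\mathbf r$ *feasible* if $\sigma_l(\mathbf r)\le b_l$ for all $l$.

### C. Problem Formulation

Problem 1 of [1] is
$$
\bar\Delta_{\rm opt}=\inf\{\bar\Delta(\mathbf r):\ \mathbf r\text{ is feasible}\}. \tag{3}
$$
We write an infimum because it need not be attained, for example when $M=1$ and $b_1\ge1$. The near-optimality theorems concern the explicit problem (1)–(3), so the stochastic model plays no further role.

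## III. Main Results

In both regimes, the rates proposed in [1] have the form
$$
r_l^\star=a_l\,x^\star,\qquad a_l=\min\{b_l,\beta^\star\sqrt{w_l}\}, \tag{4}
$$
where the positive scalars $x^\star$ and $\beta^\star$ are specified below. Define
$$
C=\sum_{l=1}^M\frac{w_l}{a_l}.
$$
The quantities $\beta^\star$, $a_l$, and $C$ do not depend on $\epsilon$. Order notation refers to $\epsilon\to0$ with the weights and budgets fixed.

### A. Energy-adequate Regime

For $B\ge1$, the scalars are given by
$$
x^\star=-\frac12+\sqrt{\frac14+\frac1\epsilon},\qquad \sum_{i=1}^M\min\{b_i,\beta^\star\sqrt{w_i}\}=1. \tag{5}
$$
The sum in (5) is continuous in $\beta^\star$, vanishes at $0$, and equals $B$ for large $\beta^\star$. A positive root therefore exists, and any root may be used.

**Theorem 1 (Near-optimality).** *If $B\ge1$, then for every $\epsilon>0$ the vector $\mathbf r^\star$ given by (4) and (5) is feasible, and*
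$$
0\le\bar\Delta(\mathbf r^\star)-\bar\Delta_{\rm opt}\le C\left(e^{2(\sqrt\epsilon+\epsilon)}-1\right)=2C\sqrt\epsilon+O(\epsilon).
$$

*Proof.* See Section IV. ∎

Here $C$ is the constant $C_1$ of [1]. Theorem 1 thus implies the bound $2C_1\sqrt\epsilon+o(\sqrt\epsilon)$ of [1, Theorem 1].

### B. Energy-scarce Regime

For $B<1$, put $D=1-B$ and $\kappa=B-\min_j b_j\in[0,1)$. The choice in [1] is
$$
\beta^\star=\sum_{i=1}^M\frac1{\sqrt{w_i}},\qquad
x^\star=\frac1D\,\min_l\frac{2b_lD^2}{b_lD^2+\sqrt{b_l^2D^4+4b_l^2D^2(B-b_l)\epsilon}} . \tag{6}
$$
We have $\beta^\star\sqrt{w_l}\ge1>b_l$, and the factor $b_lD$ cancels in the fraction. Hence (6) says that
$$
a_l=b_l,\qquad \frac1{x^\star}=\frac{D+\sqrt{D^2+4\kappa\epsilon}}2. \tag{7}
$$

**Theorem 2 (Near-optimality).** *If $B<1$, then for every $\epsilon>0$ the vector $\mathbf r^\star$ given by (4) and (6) is feasible, and*
$$
0\le\bar\Delta(\mathbf r^\star)-\bar\Delta_{\rm opt}\le C\left(e^{2\kappa\epsilon/D}-1\right)=\frac{2\kappa C}{D}\,\epsilon+O(\epsilon^2).
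$$

*Proof.* See Section IV. ∎

The bound in [1, Theorem 3] is $C_2\epsilon+o(\epsilon)$, where $C_2=(3B-\min_jb_j)\,C/D$. Since $3\kappa<3B-\min_jb_j$, our leading constant is less than $\frac23C_2$, so Theorem 2 implies that bound.

### C. Discussion

*1) Comparison with Synchronized Schedulers:* A synchronized scheduler gives source $l$ a collision-free share $p_l$ of the channel. Its optimal value, as formulated in [1], is
$$
\bar\Delta_{\text{opt-s}}=\min\Big\{W+\sum_{l}\frac{w_l}{p_l}:\ 0<p_l\le b_l\ \text{for all } l,\ \ \sum_l p_l\le1\Big\}.
$$
The next statement combines Corollaries 2, 4, and 5 of [1].

**Corollary 3 (Asymptotic optimality).** *In both regimes,*
$$
\lim_{\epsilon\to0}\bar\Delta(\mathbf r^\star)=\lim_{\epsilon\to0}\bar\Delta_{\rm opt}=W+C=\bar\Delta_{\text{opt-s}} .
$$

*2) A Guarantee for All Networks:* The additive gaps depend on the weights and budgets, and the one in Theorem 2 has $1-B$ in a denominator. The relative loss can be bounded without reference to any of these.

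**Corollary 4 (Uniform ratio).** *For all $M$, $(w_l,b_l)_{l=1}^M$, and $\epsilon>0$,*
$$
\bar\Delta(\mathbf r^\star)\le e^{2(\sqrt\epsilon+\epsilon)}\,\bar\Delta_{\rm opt}.
$$

Both corollaries are proved in Section IV-B.

## IV. Proofs of the Main Results

### A. The Proofs of Theorem 1 and Theorem 2

By (5) and (7), in both regimes
$$
A:=\sum_{l}a_l=\min\{1,B\}.
$$
For a positive vector $\mathbf r$, set
$$
p_l=\frac{r_l}{1+R},\qquad h_l=\epsilon(R-r_l)\ge0 .
$$
Thus $p_l$ is the channel share that source $l$ would have with instantaneous sensing, and $h_l$ measures its exposure to collisions. Since $0\le1-e^{-\epsilon r_l}\le\epsilon r_l$, equations (1) and (2) give
$$
\bar\Delta(\mathbf r)=W+\sum_{l}\frac{w_l}{p_l}\,e^{h_l},\qquad p_l\le\sigma_l(\mathbf r)\le p_l(1+h_l). \tag{8}
$$
The three steps below use the objective and the constraints only through (8).

**Step 1 (Feasibility and upper bound).** Define the margin
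$$
u=\frac1{x^\star}+A-1 .
$$

**Lemma 5.** *If $h_l\le u$ for all $l$ at $\mathbf r=\mathbf r^\star$, then $\mathbf r^\star$ is feasible and $\bar\Delta(\mathbf r^\star)\le W+Ce^{2u}$.*

*Proof.* At $\mathbf r^\star$ we have $1+R=1+Ax^\star=(1+u)x^\star$, so $p_l=a_l/(1+u)$. Therefore
$$
p_l(1+h_l)\le a_l\le b_l,\qquad \frac{e^{h_l}}{p_l}\le\frac{(1+u)e^u}{a_l}\le\frac{e^{2u}}{a_l}.
$$
Both claims now follow from (8). ∎

**Step 2 (Lower bound).**

**Lemma 6.** *If $0<p_l\le b_l$ for all $l$ and $\sum_lp_l\le1$, then $\sum_l w_l/p_l\ge C$.*

*Proof.* The function $f_l(t)=w_l/t+t/(\beta^\star)^2$ decreases for $0<t\le\beta^\star\sqrt{w_l}$ and increases afterwards. Its minimum over $(0,b_l]$ is therefore at $a_l$. Summing $f_l(p_l)\ge f_l(a_l)$ over $l$ gives
$$
\sum_l\frac{w_l}{p_l}\ \ge\ C+\frac{A-\sum_lp_l}{(\beta^\star)^2}\ \ge\ C,
$$
because $\sum_lp_l\le\min\{1,B\}=A$. ∎

Every feasible $\mathbf r$ has $p_l\le\sigma_l(\mathbf r)\le b_l$ and $\sum_lp_l=R/(1+R)<1$. Since $e^{h_l}\ge1$, Lemma 6 and (8) give $\bar\Delta_{\rm opt}\ge W+C$.

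**Step 3 (Size of the margin).** It remains to check the hypothesis of Lemma 5 and to bound $u$. Both are read off from the quadratic equation that defines $x^\star$.

If $B\ge1$, then $u=1/x^\star$, and (5) gives $\epsilon x^\star(x^\star+1)=1$. Hence $u=\epsilon x^\star+\epsilon$ and $x^\star\le1/\sqrt\epsilon$, so
$$
h_l\le\epsilon x^\star\le u\le\sqrt\epsilon+\epsilon. \tag{9}
$$

If $B<1$, then $u=1/x^\star-D$, and (7) gives $(1/x^\star)(1/x^\star-D)=\kappa\epsilon$ and $x^\star\le1/D$. Hence $u=\kappa\epsilon x^\star$, so
$$
h_l=(B-b_l)\,\epsilon x^\star\le u\le\kappa\epsilon/D. \tag{10}
$$

In either case Lemma 5 applies. Thus $\mathbf r^\star$ is feasible, and
$$
W+C\ \le\ \bar\Delta_{\rm opt}\ \le\ \bar\Delta(\mathbf r^\star)\ \le\ W+Ce^{2u}. \tag{11}
$$
The gap is at most $C(e^{2u}-1)$. With (9) this proves Theorem 1, and with (10) it proves Theorem 2. ∎

### B. The Proofs of Corollary 3 and Corollary 4

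By (9) and (10), $u\ge0$ and $u\to0$ as $\epsilon\to0$. So (11) gives both limits in Corollary 3. Lemma 6 shows that $\bar\Delta_{\text{opt-s}}\ge W+C$, and the admissible shares $p_l=a_l$ attain this value. This proves Corollary 3.

By (11), $\bar\Delta(\mathbf r^\star)\le e^{2u}(W+C)\le e^{2u}\bar\Delta_{\rm opt}$. If $B\ge1$, then $u\le\sqrt\epsilon+\epsilon$ by (9). If $B<1$, the quadratic equation in Step 3 reads $u(u+D)=\kappa\epsilon$, so $u\le\sqrt\epsilon$. This proves Corollary 4. ∎

## V. Conclusions

The near-optimality of the sleep-wake rates of Bedewy et al. has the same explanation in both energy regimes. No feasible rates do better than the collision-free shares $a_l$. The proposed rates reduce these shares by a factor $1+u$, which leaves enough energy for collisions. The reduction and the collisions each multiply the age by at most $e^u$. The regimes differ only in the size of $u$, which is $O(\sqrt\epsilon)$ when energy is adequate and $O(\epsilon)$ when it is scarce.
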